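\documentclass[tightenlines,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Overlap Decay through the Heisenberg Time in a Deterministic Chaotic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of a wave evolved with slightly different chaotic dynamics are expected to lose their overlap exponentially before the Heisenberg time and as a Gaussian after it. We determine the decay rigorously on both sides of that time, and across it, for quantum cat maps of split prime dimension and long period. The perturbation is a fixed smooth function, and the dynamics is not averaged. For even kick potentials, the exponential law holds with the semiclassical rate. When each parity class is nondegenerate, the Gaussian must be replaced by a product of Bessel functions, which approaches it for kicks with many harmonics. The crossover function is identified exactly, and is evaluated in closed form for highly degenerate levels.
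\end{abstract}

\maketitle

Spin echoes, acoustic time-reversal mirrors and quantum computations all depend on reproducing a wave's evolution, which can never be done perfectly. Following Peres~\cite{peres}, the damage is measured by the squared overlap ${\cal C}(t)$ of two copies of a state propagated with dynamics that differ by a small amount $\epsilon$. For chaotic systems, Cerruti and Tomsovic~\cite{ct} combined semiclassical and random matrix arguments to predict
\begin{equation}
\label{ct}
{\cal C}\approx e^{-2K\epsilon^2t/\hbar^2}\quad(t\ll t^*),\qquad
{\cal C}\approx e^{-2K\epsilon^2t^2/(\hbar^2t^*)}\quad(t\gg t^*).
\end{equation}
Here $K$ is the classical action diffusion constant. For a map with $N$ levels and symmetry index $g$, the crossover occurs at the Heisenberg time $t^*=N/g$.

These regimes were also discussed in Refs.~\cite{jacquod,prosen}, and the Lyapunov regime of stronger perturbations in Ref.~\cite{jalabert}. Approximate formulas joining the two laws followed~\cite{uniform}. St\"ockmann and Sch\"afer then computed the mean amplitude exactly for the Gaussian ensembles~\cite{ss}. The rigorous semiclassical results of Ref.~\cite{rigorous} stop at the Ehrenfest scale $\ln N$. Erd\H{o}s, Henheik and Kolupaiev~\cite{ehk} proved exponential decay for deformed Wigner matrices, at times far below $t^*$. For an individual chaotic system near $t^*$, the published evidence is, to our knowledge, heuristic, numerical or experimental~\cite{reviews}.

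In this letter we solve that problem for quantum cat maps~\cite{hb}. The main result, Eq.~(\ref{main}), holds for every smooth perturbation and proves that the overlap is that of an explicit matrix model. For even kicks we deduce the perturbative law (\ref{bessel}), the exponential law (\ref{golden}), and the crossover laws (\ref{cross}) and (\ref{laguerre}). The argument has two parts. We prove that the matrix elements of the perturbation, off-diagonal ones included, are statistically independent. We then show that the echo is determined by finitely many time averages of the perturbation. Along the way we find that the accumulated perturbation is far from Gaussian even where the exponential law is correct, a point to which we return at the end.

Let $N$ be an odd prime, $\hbar=1/(2\pi N)$ and $\psi(x)=e^{2\pi ix/N}$. Phase space translations act on functions on the finite field $\F_N$ by
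\begin{equation}
\label{weyl}
[D(n)\phi](x)=\psi\big(n_2(x+n_1/2)\big)\,\phi(x+n_1),
\end{equation}
with division performed in $\F_N$. They satisfy $D(n)D(m)=\psi(n\wedge m/2)D(n+m)$, where $n\wedge m=n_1m_2-n_2m_1$. They are orthonormal for the normalized trace $\tau$, and we write $\|X\|_k=(\tau|X|^k)^{1/k}$. Fix a hyperbolic $A\in SL_2(\mathbb Z)$ with $A_{11}A_{12}$ and $A_{21}A_{22}$ even. Its quantization $U$ is defined up to a phase by $U^{-1}D(n)U=D(nA)$. A fixed smooth real function of mean zero on the torus is quantized as $V=\sum_{n\ne0}c_nD(n)$, with rapidly decreasing coefficients $c_{-n}=\bar c_n$. Put
\begin{equation}
U_\delta=Ue^{-i\delta V},\qquad M=U_{\delta'}^{-t}U_\delta^t,\qquad f(t)=\tau(M),\qquad
\Delta=\delta-\delta'=\epsilon/\hbar .
\end{equation}
As in Ref.~\cite{ct}, the initial state is a point source, so ${\cal C}(t)=|\langle q|M|q\rangle|^2$. With $V_j=U^{-j}VU^j$ one has the usual ordered product~\cite{prosen}
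\begin{equation}
\label{product}
M=M_{\delta'}^\dagger M_\delta,\qquad M_\delta=e^{-i\delta V_{t-1}}\cdots e^{-i\delta V_0}.
\end{equation}

We take $N$ to be split, meaning that $A$ has distinct eigenvalues $\mu^{\pm1}$ in $\F_N$. Let $T$ be the least positive integer with $A^T\equiv\pm1\pmod N$, and let $d=(N-1)/(2T)$. Then $T$ plays the role of the Heisenberg time, and $d$ is the level degeneracy within a parity class. All limits are taken along an arbitrary sequence $N\to\infty$ for which
\begin{equation}
\label{range}
d\le N^{o(1)},\qquad \delta_*:=\max(|\delta|,|\delta'|)\le N^{-1/2+o(1)},\qquad
\delta_*^2\,t\,(1+t/T)=O(1).
\end{equation}
The second condition covers the crossover strength $\delta\sim T^{-1/2}$, all weaker perturbations, and stronger ones up to any subpolynomial factor. For the usual choices $\delta'=0$ and $\delta'=-\delta$, the third allows any fixed multiple of the decay time. Constants $C$ may depend on $A$, $V$ and the last bound in Eq.~(\ref{range}).

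The first condition holds for almost all split primes under the generalized Riemann hypothesis~\cite{kurlberg}. That hypothesis is not needed for the existence of suitable primes. Narkiewicz~\cite{nark} proved that every real quadratic field, with at most two exceptions, has infinitely many degree-one primes whose nonzero residue classes all contain units. If an eigenvalue of $A$ is, up to sign, the $h$th power of the fundamental unit, then $d$ divides $h$ at these primes.

The initial state can be eliminated at once by a quantum ergodicity argument. Equation~(\ref{product}) gives $\|U^{-1}MU-M\|_2\le C\delta_*$. Let $P_j$ be the orthogonal projection onto the span of the operators $D((0,k)A^j)$, $k\in\F_N^\times$. For large $N$ these spaces are mutually orthogonal for $0\le j<T$. Hence, for fixed $J$, some $j<J$ has $\|P_jM\|_2\le J^{-1/2}$. Since $\|P_0M\|_2=\|P_j(U^{-j}MU^j)\|_2\le J^{-1/2}+CJ\delta_*$, it follows that
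\begin{equation}
\label{self}
\frac1N\sum_q\big|\langle q|M|q\rangle-f(t)\big|^2=\|P_0M\|_2^2\longrightarrow0 .
\end{equation}
Thus ${\cal C}(t)=|f(t)|^2+o(1)$ for all but a vanishing fraction of point sources.

To compute $f$, discard the modes with $|n|>N^{1/3}$. This changes $M$ by less than any power of $1/N$, because $\delta_*t=O(\sqrt N)$. Choose symplectic coordinates $n\mapsto(a_n,b_n)$ on $\F_N^2$ in which $A$ acts as $(a,b)\mapsto(\mu a,b/\mu)$. For the remaining modes $nA\wedge n$ is a nonzero integer of size $O(N^{2/3})$. It is congruent to $(\mu-\mu^{-1})a_nb_n$, so $a_nb_n\ne0$. After a unitary change of basis, $D$ is given by Eq.~(\ref{weyl}) in the new coordinates, and $U\phi(x)=\phi(\mu x)$. An eigenbasis consists of the delta function at $0$ and the normalized characters $\alpha$ of $\F_N^\times$, with eigenvalues $1$ and $\alpha(\mu)$~\cite{krvalue}. With all characters set to zero at $0$,
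\begin{align}
V_{\alpha\beta}&=\frac{\sqrt N}{N-1}\sum_nc_n\,(\bar\alpha\beta)(a_n)\,S_{a_nb_n}(\alpha,\beta),\label{element}\\
S_\nu(\alpha,\beta)&=\frac1{\sqrt N}\sum_{u\in\F_N}\bar\alpha(u-\tfrac12)\,\beta(u+\tfrac12)\,\psi(\nu u).\nonumber
\end{align}
Let $\Gamma(\alpha)=\sum_z\alpha(z)\psi(z)$ be the Gauss sum. Then
\begin{equation}
\label{symm}
S_\nu(\beta,\alpha)=(\alpha\beta)(-1)\,\overline{S_\nu(\alpha,\beta)},\qquad
S_\nu(\alpha,\beta)=(\alpha\bar\beta)(\nu)\frac{\Gamma(\beta)}{\Gamma(\alpha)}\,\overline{S_\nu(\alpha,\beta)},
\end{equation}
the second for nontrivial $\alpha,\beta$. The first follows from $u\to-u$. For the second, insert $\bar\alpha(x)=\Gamma(\alpha)^{-1}\sum_z\alpha(z)\psi(xz)$ and $\beta(x)=\Gamma(\bar\beta)^{-1}\sum_y\bar\beta(y)\psi(xy)$. The sum over $u$ forces $y=\nu(w-\frac12)$ and $z=-\nu(w+\frac12)$ for some $w$. The sum over $w$ reproduces $S_\nu(\beta,\alpha)$, and $\Gamma(\beta)\Gamma(\bar\beta)=\beta(-1)N$ finishes the calculation.

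These relations suggest a model. Let $Y$ have the semicircle density $\sqrt{4-Y^2}/2\pi$. For each $\nu\ne0$ and each unordered pair $\{\alpha,\beta\}$, including $\alpha=\beta$, take an independent copy of $Y$. Multiply it by constant phases to obtain variables $\tilde S_\nu(\alpha,\beta)$ and $\tilde S_\nu(\beta,\alpha)$ that obey Eq.~(\ref{symm}) with the Gauss sums omitted. Their joint law is unchanged when all characters are multiplied by a common one. Define the Hermitian matrix $\tilde V$ by Eq.~(\ref{element}), with $\tilde S$ in place of $S$ and prefactor $(N-1)^{-1/2}$. Together with $\tilde U={\rm diag}\,\alpha(\mu)$, it defines an amplitude $\tilde f(t)$. In the model, $\tau$ and hence $\tilde f$ include the expectation $\E$.

Our first claim is that {\it for all nonzero $\nu_1,\dots,\nu_k$ and all characters $\alpha_0,\dots,\alpha_k=\alpha_0$,}
\begin{equation}
\label{indep}
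\frac1{N-1}\sum_\chi\prod_{i=1}^kS_{\nu_i}(\chi\alpha_{i-1},\chi\alpha_i)
=\E\prod_{i=1}^k\tilde S_{\nu_i}(\alpha_{i-1},\alpha_i)+O_k(N^{-1/2}),
\end{equation}
{\it with a constant depending only on $k$.} For diagonal elements, such statistics were conjectured by Kurlberg and Rudnick~\cite{kr}, and the corresponding sums were treated by Katz in Chap.~14 of Ref.~\cite{katz}. We apply his method to all the elements jointly.

Call $e=(\nu,\{\alpha,\beta\})$ an edge, fix an order of $\alpha,\beta$, and put $\rho=\alpha\bar\beta$. The substitution $u=\frac12+\frac1{y-1}$ gives the Mellin transform
\begin{equation}
S_e(\chi):=S_\nu(\chi\alpha,\chi\beta)=\frac1{\sqrt N}\sum_{y\ne0,1}\chi(y)F_e(y),\qquad
F_e(y)=\beta(y)\rho(y-1)\,\psi\Big(\frac\nu2+\frac\nu{y-1}\Big).
\end{equation}
The function $F_e$, with $F_e(1)=0$, is the trace function of a rank one sheaf that is tame at $0$ and $\infty$ and has Swan conductor one at $y=1$. It therefore defines a geometrically irreducible, non-Kummer perverse sheaf on the multiplicative group, with Euler characteristic $2$, which we normalize to weight zero. In particular $|S_e|\le2$. For any finite set of edges, Ref.~\cite{katz} supplies the following facts.

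(i) The objects generated by these sheaves under middle convolution correspond to representations of reductive groups $G_{\rm geom}\subset G_{\rm arith}\subset\prod_eGL_2$. Over any finite extension $E$ of $\F_N$, each character $\chi$ for which all the $\chi\alpha$ and $\chi\beta$ are nontrivial defines a conjugacy class in $G_{\rm arith}$ with unimodular eigenvalues. Its trace in a representation is the Mellin transform of the corresponding object. For every $\chi$, that transform is bounded by the dimension (Chaps.~2--7). In the factor $e$ the trace is $\pm S_e(\chi)$, with a sign independent of $\chi$.

(ii) If a geometrically irreducible object is not geometrically isomorphic to a nontrivial multiplicative translate of itself, it remains irreducible under the identity component of $G_{\rm geom}$ (Chap.~8).

(iii) The generic rank of a $k$-fold convolution is bounded in terms of $k$ and the ranks and dimensions of the factors (Chap.~28).

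Our sheaves have their only singularity in the multiplicative group at $y=1$. By (ii), the derived Lie algebra of $G_{\rm geom}$ therefore projects onto $\mathfrak{sl}_2$ in each factor. Each projection is an isomorphism on one simple ideal and vanishes on the others. As a representation of $G_{\rm geom}$, that ideal is the adjoint ${\rm Ad}_e$ of the factor, whose trace at $\chi$ is $|S_e(\chi)|^2-1$. We now show that ${\rm Ad}_e$ determines $e$.

Suppose that ${\rm Ad}_e\cong{\rm Ad}_{e'}$ geometrically. Being irreducible and of weight zero, the two objects differ by a constant unimodular twist. So for every $E$ there is a phase $\zeta$ with $|S_e|^2-1=\zeta(|S_{e'}|^2-1)$ for all but at most four $\chi$. Now $|E|(|S_e|^2-1)$ is the Mellin transform of $\sum_xF_e(xy)\overline{F_e(x)}-|E|\delta_{y,1}$. For $y\ne1$, the substitution $w=\nu(xy-1)/[(x-1)(1-y)]$ shows that this function is ${\cal K}_e(y)+O(1)$, where
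\begin{equation}
{\cal K}_e(y)=\beta(y)\,\rho\Big(\frac{1-y}\nu\Big)\psi\Big(\nu\frac{y+1}{y-1}\Big)
\sum_{w\ne0}\rho(w)\,\psi\Big(w+\frac zw\Big),\qquad z=\frac{\nu^2y}{(1-y)^2}.
\end{equation}
Plancherel's formula then gives
\begin{equation}
\label{close}
\sum_{y\ne0,1}|{\cal K}_e(y)-\zeta{\cal K}_{e'}(y)|^2=O(|E|).
\end{equation}
As a function of $z$, the inner sum comes from a Kloosterman sheaf. That sheaf has rank two and weight one and is lisse for $z\ne0,\infty$. It is tame at $0$ with characters $1$ and $\rho$, and irreducible at $\infty$ with slopes $\frac12$, so its determinant is tame~\cite{gkm}. Its pullback by the double cover $y\mapsto z$ stays geometrically irreducible. Otherwise it would equal its twist by the quadratic character of the cover, which ramifies at $z=-\nu^2/4$.

By Deligne's orthogonality relations~\cite{deligne}, the left side of Eq.~(\ref{close}) is thus $2|E|^2+O(|E|^{3/2})$ unless the sheaves of ${\cal K}_e$ and ${\cal K}_{e'}$ are geometrically isomorphic. Taking $E$ large shows that they are. The monodromy at $y=0$ has characters $\{\alpha,\beta\}$, and the wild part of the determinant, $\psi(4\nu/(y-1))$, determines $\nu$. Hence $e=e'$. Distinct edges therefore have distinct ideals, and $G_{\rm geom}\supset\prod_eSL_2$.

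Consider a summand, with no $\prod_eSL_2$ invariants, of a $k$-fold tensor product of the factors and their duals. Its object has no punctual constituent at $y=1$. By purity and (iii), its trace function there is $O_k(N^{-1/2})$. This value is the average over $\chi$ of the Mellin transform, and the at most $2k$ exceptional $\chi$ contribute $O_k(1/N)$. Such summands may therefore be dropped from averages.

Let the closed walk in Eq.~(\ref{indep}) traverse $e$ forward $k_e^+$ times and backward $k_e^-$ times. Up to a sign, the product is $\prod_eS_e^{k_e^+}\bar S_e^{k_e^-}$. If some $k_e^++k_e^-$ is odd, there are no invariants, and the model expectation also vanishes. Otherwise Eq.~(\ref{symm}) converts the product into a phase times $\prod_e|S_e|^{k_e^++k_e^-}$. The exponent of each Gauss sum in this phase is half the difference between the numbers of arrivals at and departures from a vertex, which is zero. The phase is thus independent of $\chi$ and is the same as in the model. Finally, the $SL_2$ invariants in the representation with trace $|S_e|^{2m}$ are fixed by $GL_2$, and their dimension is the Catalan number $\E Y^{2m}$. This proves Eq.~(\ref{indep}).

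Moments alone do not control the $t$ factors in Eq.~(\ref{product}). For this we adapt the Wong--Zakai approximation, as treated in rough path theory~\cite{rough}. Bisect $[0,t)$ repeatedly into integer intervals, as evenly as possible. Let $I_1,\dots,I_B$ be the $B=4^r$ intervals of generation $2r$, and put $W_I=\sum_{j\in I}V_j$ and $X_I=-i\delta W_I$. Our second claim is that, {\it both for the cat map and for the model,}
\begin{equation}
\label{blocks}
\big\|M_\delta-e^{X_{I_B}}\cdots e^{X_{I_1}}\big\|_1\le CB^{-1/4}.
\end{equation}

The proof uses two estimates. Let $\ell(L)=L(1+L/T)$. For a set $\Omega$ of pairs $(j,l)\in I^2$ with $|j-l|<L$, put $Q=\sum_\Omega V_jV_l$. Then
\begin{equation}
\label{low}
\|W_I\|_2^2\le C\ell(|I|),\qquad \|Q-\tau(Q)\|_2^2\le C\ell(|I|)\,\ell(L).
\end{equation}
To see this, note that at most $\ell(|I|)$ pairs of elements of $I$ are congruent modulo $T$, and at most $4\ell(|I|)\ell(L)$ pairs of elements of $\Omega$ are. For the cat map, the triangle inequality reduces the problem to single modes, and the first bound follows from orthonormality. For the second, a nonzero vector can be written as $v+v'$, with $v,v'$ on two given hyperbolas $ab=\nu\ne0$ and $ab=\nu'\ne0$, in at most two ways. Indeed, subtracting the two equations confines $v$ to a line. Orthonormality and the Cauchy--Schwarz inequality give the bound.

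In the model, the entries of $\tilde V$ are independent up to Hermiticity, centered, and $O(N^{-1/2})$. The matrix $\E Q$ is scalar, and the terms of $(Q-\E Q)_{\alpha\beta}$ with different intermediate states are uncorrelated. Hence
\[
\|Q-\tau(Q)\|_2^2\le\frac C{N^2}\sum_{\rho,\rho'}\Big|\sum_\Omega\rho(\mu)^j\rho'(\mu)^l\Big|^2,
\]
and Plancherel's formula leads to the same count. The bound for $W_I$ follows in the same way.

Now put $Z_I=-\frac12\delta^2\sum_{j>l}[V_j,V_l]$, with $j,l\in I$, and $\eta_I=\delta^2\ell(|I|)$. Commutators are traceless, so Eq.~(\ref{low}) gives $\|X_I\|_4^2+\|Z_I\|_2\le C\eta_I$. For anti-Hermitian $X,X'$, Duhamel's formula gives
\begin{gather*}
\|e^{X'}-e^X\|_1\le\|X'-X\|_1,\qquad \|e^{X'}e^X-e^{X'+X}\|_1\le\tfrac12\|[X',X]\|_1,\\
\|e^{X'}e^X-e^{X'+X}e^{[X',X]/2}\|_1\le\|[X',[X',X]]\|_1+\|[X,[X',X]]\|_1 .
\end{gather*}
If $I$ consists of $J$ followed by $J'$, then $Z_I=Z_{J'}+Z_J+\frac12[X_{J'},X_J]$. These bounds and H\"older's inequality imply
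\begin{equation}
\label{merge}
\big\|e^{X_{J'}}e^{Z_{J'}}e^{X_J}e^{Z_J}-e^{X_I}e^{Z_I}\big\|_1\le C\eta_I^{3/2}.
\end{equation}

Let $\Pi_h$ be the ordered product of the $e^{X_I}e^{Z_I}$ over generation $h$. It equals $M_\delta$ once $2^h\ge t$. Before that $\eta_I\le C2^{-h}$, and since all factors are unitary, Eq.~(\ref{merge}) gives $\|\Pi_{h+1}-\Pi_h\|_1\le C2^{-h/2}$. Thus $\|M_\delta-\Pi_r\|_1\le C2^{-r/2}$.

We may assume $B<t$, since otherwise the two sides compared in Eq.~(\ref{blocks}) coincide. Let $Z_I'$ be $Z_I$ without the pairs that lie in a common $I_b$. It obeys the same bound and the same merging identity, and it vanishes in generation $2r$. So the block product in Eq.~(\ref{blocks}) is within $C2^{-r/2}$ of the corresponding $\Pi_r'$. In generation $r$, Eq.~(\ref{low}) gives $\|Z_I-Z_I'\|_2\le C2^{-3r/2}$, whence $\|\Pi_r-\Pi_r'\|_1\le C2^{-r/2}$. This proves Eq.~(\ref{blocks}).

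The two claims can now be combined. In the eigenbasis, the entries of $X_I$ are those of $-i\delta V$ multiplied by the geometric sums $\sum_{j\in I}(\bar\alpha\beta)(\mu)^j$. Every entry of every mode is $O(N^{-1/2})$, including those involving the delta function. Using these bounds termwise, the absolute row sums of $X_I$ are at most
\[
C\delta_*\sqrt N\,(t/T+\ln N)\le N^{o(1)}.
\]
Expand a mixed moment of fixed order of the $X_{I_b}$ in closed walks. Walks through the delta function contribute at most $N^{-1+o(1)}$. For the rest, the geometric sums depend only on ratios of characters, so Eq.~(\ref{indep}) applies. The moment therefore agrees with that of the model up to $N^{-1/2+o(1)}$.

In the model $iX_I=\sum_eY_eH_e$, with fixed Hermitian $H_e$ and with $\sum_eH_e^2$ equal to the scalar $\|X_I\|_2^2\le C$. For independent random signs, the matrix Khintchine inequality~\cite{khintchine} states that $\E\,{\rm tr}(\sum_e\pm H_e)^{2m}\le(2m-1)^m\,{\rm tr}(\sum_eH_e^2)^m$. Conditioning on the $|Y_e|\le2$ gives $\|X_I\|_{2m}\le C\sqrt m$. By the agreement of moments, this also holds for the cat map when $m$ is fixed and $N$ is large.

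In both systems, $e^{X_I}$ therefore differs from its Taylor polynomial of degree $k-1$ by at most $\|X_I\|_{2Bk}^k/k!\le(CBk)^{k/2}/k!$ in the norm $\|\cdot\|_{2B}$. By Eq.~(\ref{blocks}), $M$ is close to a product of $2B$ such exponentials. By H\"older's inequality, that product is close to a polynomial. Letting first $N$, then $k$, then $B$ tend to infinity yields the main result. {\it For every smooth $V$ of mean zero and every sequence obeying Eq.~(\ref{range}),}
\begin{equation}
\label{main}
f(t)=\tilde f(t)+o(1),\qquad {\cal C}(t)=|\tilde f(t)|^2+o(1),
\end{equation}
{\it the latter for all but a vanishing fraction of point sources.}

We evaluate the model for an even kick potential $V(q)=2\sum_{k\ge1}c_k\cos2\pi kq$. Its variance is $\sigma^2=2\sum_kc_k^2$. Its classical correlations at nonzero times vanish, so $2K=\sigma^2$. The modes have coordinates $\pm k(a,b)$ for a single pair $(a,b)$, and the values $\nu=k^2ab$ are distinct. Opposite modes cancel in Eq.~(\ref{element}) unless $\alpha(-1)=\beta(-1)$, in which case they add. By Eq.~(\ref{symm}), each surviving term equals its own conjugate times $(\bar\alpha\beta)(a/b)$. Conjugation by a diagonal matrix of square roots of $\alpha(a/b)$ therefore makes all terms real. Up to an overall phase of $\tilde U$, each parity class becomes
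\begin{equation}
\label{model}
\tilde U=e^{-2\pi im/T},\qquad \tilde V=\frac{\Xi}{\sqrt{dT}},
\end{equation}
acting on sites $(m,i)$ with $m\in\mathbb Z/T\mathbb Z$ and $1\le i\le d$. The matrix $\Xi$ is real symmetric. Its entries on and above the diagonal are independent copies of $\sqrt2\sum_kc_kY_k$, where the $Y_k$ are independent semicircle variables.

Consider first the perturbative regime $t/T\to\infty$, in which Eq.~(\ref{range}) forces $\delta_*\sqrt T\to0$. The average $\bar V$ of $\tilde V_j$ over one period is the part of $\tilde V$ diagonal in $m$. Equation~(\ref{low}) gives $\|W_I-|I|\bar V\|_2\le C\sqrt T$, so Eq.~(\ref{blocks}) reduces $M$ to $e^{-i\Delta t\bar V}$. With $y=\Delta t/\sqrt T$ and $\Xi_d$ a diagonal block of $\Xi$, we obtain $f=\E\,d^{-1}{\rm tr}\,e^{-iy\Xi_d/\sqrt d}+o(1)$. Since $\E e^{izY}=J_1(2z)/z$, the result for $d=1$ is
\begin{equation}
\label{bessel}
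f(t)=\prod_{k\ge1}\frac{J_1(2\sqrt2\,c_ky)}{\sqrt2\,c_ky}+o(1).
\end{equation}
The product has zeros, so it is not Gaussian for any $V\neq0$. On the other hand $|J_1(2z)/z-e^{-z^2/2}|\le z^4/8$, so it differs from $e^{-\sigma^2y^2/2}$ by at most $\frac12y^4\sum_kc_k^4$. The second law in Eq.~(\ref{ct}), with $t^*=T=(N-1)/2$, is therefore recovered when the variance is spread over many harmonics.

Next let $t\le T$ and $t/N\to0$. In the model, the matrices $\delta_*W_{I_b}$ have entries of size $O(\sqrt{t/N})=o(1)$, and their rows have bounded sums of squares. Expand a mixed moment in closed walks. Only walks that use each entry they visit at least twice contribute. Choose a spanning tree of such a walk and sum over its vertices from the leaves inward, spending two steps on each tree edge. This gives $O(1)$, and every remaining step costs $o(1)$. Only walks that cover a tree exactly twice survive, and the same estimate lets us ignore coincidences among their vertices.

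The surviving walks give the sum over noncrossing pairings of the covariances $\delta_*^2\sigma^2|I_b\cap I_{b'}|$. Thus the blocks become free semicircular variables, as is familiar for band matrices~\cite{free}. The Taylor approximation above carries this over to their exponentials. For free variables $\tau(xx')=\tau(x)\tau(x')$, so the trace of the block approximation to $M_{\delta'}^\dagger M_\delta$ factorizes from the middle outward. The factors are $1-\frac12\sigma^2\Delta^2|I_b|+O(B^{-2})+o(1)$. Letting $B\to\infty$ gives
\begin{equation}
\label{golden}
f(t)=e^{-\sigma^2\Delta^2t/2}+o(1),\qquad {\cal C}(t)=e^{-2K\epsilon^2t/\hbar^2}+o(1).
\end{equation}
This proves the first law in Eq.~(\ref{ct}) for decay times as long as $N^{1-o(1)}$.

For the crossover, fix $d$ and let $t/T\to s>0$, $\delta\sqrt T\to\lambda$ and $\delta'\sqrt T\to\lambda'$. Extend $\Xi$ to all $m\in\mathbb Z$, and let $\Xi^\Lambda$ retain the entries with $|m-m'|\le\Lambda$. Then, with $o$ any site, $f(t)$ converges to
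\begin{equation}
\label{cross}
\Phi_d(s;\lambda,\lambda')=\lim_{\Lambda\to\infty}\E\,\langle o|e^{isH_{\lambda'}}e^{-isH_\lambda}|o\rangle,\qquad
H_\lambda=2\pi m+\frac\lambda{\sqrt d}\,\Xi^\Lambda .
\end{equation}
To prove this, truncate $\tilde V$ in the same way, using cyclic distance. Equations~(\ref{low}) and (\ref{blocks}) remain true with the same constants. Each $X_I$ changes by at most $C\Lambda^{-1/2}$ in $\|\cdot\|_2$, since the geometric sum at distance $m$ is at most $T/(2|m|)$. Hence $\tilde f$ changes by at most $C(B^{-1/4}+B\Lambda^{-1/2})$, uniformly in $N$.

For fixed $\Lambda$, the truncated matrix $\delta T\tilde V$ has bounded operator norm. The Dyson series of Eq.~(\ref{product}) in the variable $j/T$ therefore converges uniformly. By stationarity $\tau=\E\langle o|\cdot|o\rangle$, and the series tends term by term to that of $e^{2\pi ism}e^{-isH_\lambda}$. This proves both that the limit in Eq.~(\ref{cross}) exists and that $f\to\Phi_d$.

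When instead $d\to\infty$ and $\delta'=0$, the crossover can be summed. Equation~(\ref{golden}) then holds up to $t=T$. Write a later time as $t=nT+t'$, with $n\ge1$ fixed and $0\le t'<T$. Set $\kappa=\sigma^2\delta^2t'$, $\gamma=\sigma^2\delta^2T$ and $x=\sigma^2\delta^2t$. By periodicity $M_\delta=u(vu)^n$, where $u$ and $v$ are the ordered products over $[0,t')$ and $[t',T)$. By Eq.~(\ref{blocks}) and the freeness of the blocks, they become free increments of free unitary Brownian motion.

We use two known properties of these variables~\cite{biane}. At time $\gamma$, the moment series $w=\sum_{k\ge1}z^k\tau((vu)^k)$ solves $z=we^{\gamma(w+1/2)}/(1+w)$, and likewise for $u$ with $\kappa$ in place of $\gamma$. Also, the conditional expectation of $(1-zvu)^{-1}$ onto functions of $u$ is $(1-\omega u)^{-1}$ for a scalar $\omega(z)$. Taking its trace identifies $\omega=we^{\kappa(w+1/2)}/(1+w)$. Hence
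\[
\sum_{n\ge0}z^n\,\tau\big(u(vu)^n\big)=\frac w\omega=(1+w)e^{-\kappa(w+1/2)} .
\]
By Lagrange inversion, the $n$th coefficient is $1/n$ times the coefficient of $w^{n-1}$ in $[1-\kappa(1+w)](1+w)^ne^{-x(w+1/2)}$. In terms of Laguerre polynomials,
\begin{equation}
\label{laguerre}
f(t)=\frac{e^{-x/2}}n\Big[L^{(1)}_{n-1}(x)-\kappa\,L^{(2)}_{n-1}(x)\Big]+o(1).
\end{equation}
For $T\le t<2T$ this is $e^{-x/2}[1-\sigma^2\delta^2(t-T)]$. The exponential law ends with a change of slope exactly at $t=T$.

As an illustration, take the kick of the standard map, $V=\cos(2\pi q)/(2\pi)^2$, for which $\sigma^2=1/[2(2\pi)^4]$, and a prime with $d=1$. Well before $T$ the overlap is $e^{-\sigma^2\Delta^2t}$. Well after $T$ it is the Airy diffraction pattern
\begin{equation}
{\cal C}(t)=\Big[\frac{J_1(2z)}z\Big]^2+o(1),\qquad z=\frac{\sigma\Delta t}{\sqrt T}.
\end{equation}
This agrees with the Gaussian $e^{-z^2}$ through order $z^2$. However, it vanishes near $z=1.92$, and then revives repeatedly with an envelope that falls only as $z^{-3}$.

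It is perhaps surprising that the exponential law survives. In Ref.~\cite{ct} it arises as the characteristic function of a Gaussian action difference. For cat maps, $W_{[0,t)}$ is the exact quantization of the classical sum that gives this difference to first order. Yet the moments found above show that, for $N^{1-o(1)}\le t\ll T$, its spectrum follows a semicircle law. Its characteristic function is then a Bessel function, and would give the wrong decay. Time ordering restores the exponential. At these times the contributions of successive intervals fail to commute and are free rather than independent. Under either rule the mean of their ordered product factorizes, so the classical rate persists.

In conclusion, the overlap decay of a deterministic chaotic system can be derived before, at and after the Heisenberg time, with the statistics of its matrix elements proved along the way. The exponential rate and the crossover scale of Ref.~\cite{ct} are confirmed, while the Gaussian is the many-harmonic limit of Eq.~(\ref{bessel}). The proof relies on the arithmetic of cat maps, whose equally spaced levels and semicircular matrix elements are not expected in generic systems. It does not cover the standard map itself, nonsplit or composite $N$, perturbations that exceed the crossover strength by a fixed power of $N$, or times at which the overlap has fallen to $o(1)$.

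\begin{thebibliography}{99}
\bibitem{peres} A.~Peres, Phys. Rev. A {\bf 30}, 1610 (1984).
\bibitem{ct} N.~R.~Cerruti and S.~Tomsovic, Phys. Rev. Lett. {\bf 88}, 054103 (2002).
\bibitem{jacquod} Ph.~Jacquod, P.~G.~Silvestrov, and C.~W.~J.~Beenakker, Phys. Rev. E {\bf 64}, 055203 (2001).
\bibitem{prosen} T.~Prosen, Phys. Rev. E {\bf 65}, 036208 (2002).
\bibitem{jalabert} R.~A.~Jalabert and H.~M.~Pastawski, Phys. Rev. Lett. {\bf 86}, 2490 (2001).
\bibitem{uniform} N.~R.~Cerruti and S.~Tomsovic, J. Phys. A {\bf 36}, 3451 (2003); T.~Gorin, T.~Prosen, and T.~H.~Seligman, New J. Phys. {\bf 6}, 20 (2004).
\bibitem{ss} H.-J.~St\"ockmann and R.~Sch\"afer, New J. Phys. {\bf 6}, 199 (2004); Phys. Rev. Lett. {\bf 94}, 244101 (2005).
\bibitem{rigorous} J.~Bolte and T.~Schwaibold, arXiv:nlin/0509016; M.~Combescure and D.~Robert, arXiv:quant-ph/0510151.
\bibitem{ehk} L.~Erd\H{o}s, J.~Henheik, and O.~Kolupaiev, arXiv:2410.08108.
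\bibitem{reviews} For reviews, see T.~Gorin, T.~Prosen, T.~H.~Seligman, and M.~\v{Z}nidari\v{c}, Phys. Rep. {\bf 435}, 33 (2006); I.~Garc\'{\i}a-Mata and D.~A.~Wisniacki, arXiv:2604.12707. For cat maps, see N.~Ares and D.~A.~Wisniacki, arXiv:0908.0702.
\bibitem{hb} J.~H.~Hannay and M.~V.~Berry, Physica D {\bf 1}, 267 (1980); J.~P.~Keating, Nonlinearity {\bf 4}, 309 (1991).
\bibitem{kurlberg} P.~Kurlberg, Acta Arith. {\bf 110}, 141 (2003); arXiv:math/0202053, Theorem~2.
\bibitem{nark} W.~Narkiewicz, Arch. Math. {\bf 51}, 238 (1988).
\bibitem{krvalue} P.~Kurlberg and Z.~Rudnick, Int. Math. Res. Not. {\bf 2001}, 985 (2001).
\bibitem{kr} P.~Kurlberg and Z.~Rudnick, Ann. of Math. {\bf 161}, 489 (2005); see also L.~Rosenzweig, arXiv:0909.1410.
\bibitem{katz} N.~M.~Katz, {\it Convolution and Equidistribution: Sato--Tate Theorems for Finite-Field Mellin Transforms} (Princeton University Press, 2012).
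\bibitem{gkm} N.~M.~Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups} (Princeton University Press, 1988), Chaps.~4 and 7.
\bibitem{deligne} P.~Deligne, Publ. Math. IH\'ES {\bf 52}, 137 (1980).
\bibitem{rough} E.~Wong and M.~Zakai, Ann. Math. Statist. {\bf 36}, 1560 (1965); T.~Lyons, Rev. Mat. Iberoam. {\bf 14}, 215 (1998). For the noncommutative setting, see A.~Deya and R.~Schott, J. Funct. Anal. {\bf 265}, 594 (2013).
\bibitem{khintchine} L.~Mackey, M.~I.~Jordan, R.~Y.~Chen, B.~Farrell, and J.~A.~Tropp, Ann. Probab. {\bf 42}, 906 (2014), Sec.~7.
\bibitem{free} D.~Shlyakhtenko, Int. Math. Res. Not. {\bf 1996}, 1013 (1996); A.~Nica and R.~Speicher, {\it Lectures on the Combinatorics of Free Probability} (Cambridge University Press, 2006), Lecture~8.
\bibitem{biane} H.~Bercovici and D.~Voiculescu, Pacific J. Math. {\bf 153}, 217 (1992); P.~Biane, Fields Inst. Commun. {\bf 12}, 1 (1997); Math. Z. {\bf 227}, 143 (1998).
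\end{thebibliography}

\end{document}
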